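# A geometric proof that $n^{d-1}$ vertices infect the grid $[n]^d$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The smallest percolating sets in $d$-neighbour bootstrap percolation on $[n]^d$ have size $n^{d-1}$. We give a proof of a few lines, with no case analysis. We replace the coordinates $1,\dots,n$ by suitable collinear complex numbers, multiply the coordinates of each vertex, and induct on the distance of the product from the real axis. A separate short computation improves the bound of Przykucki and Shelton on the percolation time from $(d+2)n^2+n$ to $(d+1)n^2/4$.

## 1. Introduction

Let $[n]=\{1,\dots,n\}$. Two vertices of the grid $[n]^d$ are *neighbours* if they differ by $1$ in one coordinate and agree in the others. In *$d$-neighbour bootstrap percolation* some set of vertices is infected initially. In each round, every vertex with at least $d$ infected neighbours becomes infected, and infected vertices stay infected. The initial set *percolates* if every vertex is eventually infected.

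**Theorem 1.** *For all $n,d\ge 1$, the smallest size of a percolating set in $[n]^d$ is $n^{d-1}$.*

### Previous work

The theorem was stated by Pete [4]; see also Balogh and Pete [1]. The lower bound is the well-known perimeter argument. The difficulty is the upper bound, that is, showing that the natural candidate

$$
A=\{x\in[n]^d : n \text{ divides } x_1+\dots+x_d\}
$$

percolates. Dukes, Noel and Romer [3] describe the verification of the upper bound as technical, and record two published proofs. These are the only ones I know that cover all $n$ and $d$.

* The first is in Winkler's book [6, pp. 97–99], where it is attributed to Schulman. As I recall it, the problem is turned into a game in which an adversary names a coordinate and the player must change it by $\pm1$. The player's strategy compares that coordinate with the coordinate sum modulo $n$. A further argument shows that play cannot avoid the initial set forever. (This description is from memory; the attribution and page numbers are from [3].)

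* The second is due to Przykucki and Shelton [5]. They cut the grid into slabs and treat the bottom corner separately. They assign $d$ predecessors to each remaining healthy vertex, by comparing its coordinates with its level in the slab, and unfold these into an "infection witness tree". They show that the tree is finite by excluding cycles, using a truncated coordinate sum that depends on the hypothetical cycle. A second analysis of the tree shows that $A$ percolates within $(d+2)n^2+n$ rounds.

Barát and Wanless [2] study the closely related reverse process of dismantling a cube, and its connection with Latin hypercubes.

### What is new

The new contribution is the proof in Section 2 that $A$ percolates. It rests on two facts about multiplication of nonzero complex numbers: arguments add, and multiplying by a constant takes straight lines to straight lines.

Both earlier proofs set up an arithmetic rule with two cases and then study sequences of moves to show that they terminate. Here there is no such rule, and no game, tree, path or cycle to analyse. We look at one row of the grid at a time, and all rows are treated alike, including those on the boundary.

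The set $A$, the lower bound, and the principle of certifying percolation by ordering the vertices are all standard. The improved time bound in Section 3 is an extra, and is not needed for Theorem 1. Neither proof relies on any cited result.

## 2. Proof of Theorem 1

The case $n=1$ is trivial, so let $n\ge2$. A *row* is a set of $n$ vertices obtained by fixing all coordinates but one. There are $dn^{d-1}$ rows, and each vertex lies in $d$ of them.

**Lower bound** (the standard count, as in [3, Lemma 2.1]). If $S$ percolates, then each vertex outside $S$ has at least $d$ edges to vertices infected strictly earlier, and no edge is counted twice. Each row has $n-1$ edges, so $d(n^d-|S|)\le dn^{d-1}(n-1)$. That is, $|S|\ge n^{d-1}$.

**Upper bound.** Call the vertices of $A$ *seeds*. Every row contains exactly one seed, so $|A|=n^{d-1}$.

For $k\in[n]$, let $z_k\in\mathbb C$ be the point where the ray from $0$ with argument $k\pi/n$ meets the segment from $e^{i\pi/n}$ to $-1$. Thus $z_1,\dots,z_n$ are nonzero and lie in this order on a straight line. Define the *height* of a vertex $x$ to be

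$$
h(x)=\bigl|\operatorname{Im}(z_{x_1}z_{x_2}\cdots z_{x_d})\bigr|,
$$

the distance of the product from the real axis. The product has argument $(x_1+\dots+x_d)\pi/n$, so it is real exactly when $x$ is a seed.

As $x$ runs along a row, the product runs through $wz_1,\dots,wz_n$, where $w\neq0$ is the product of the fixed factors. These points again lie in order on a straight line. Exactly one of them is real, namely the one belonging to the seed, so the line crosses the real axis at that point. Hence **each step along a row towards its seed strictly decreases the height.**

Every vertex outside $A$ therefore has $d$ neighbours of smaller height, one in each of its rows. If some vertex is never infected, choose such a vertex of least height. It is not in $A$, and its $d$ lower neighbours are all eventually infected. So it is infected too, a contradiction. Thus $A$ percolates. $\blacksquare$

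### Remarks

1. For $n=3$ we have $z_1=e^{i\pi/3}$, $z_2=\frac12e^{2i\pi/3}$ and $z_3=-1$. A non-seed with exactly $m$ coordinates equal to $2$ has height $2^{-m}\sqrt3/2$. So the proof fills $[3]^d$ from the centre out to the corners.

2. Having one seed in each row is not enough by itself. For example, $\{(1,2),(2,4),(3,1),(4,3)\}$ infects nothing further in $[4]^2$. The additive structure of $A$ enters the proof through the addition of arguments.

3. The proof also works under the stricter rule that requires an infected neighbour in each of the $d$ directions. It applies to every residue class $x_1+\dots+x_d\equiv c \pmod n$ as well: multiply the product by $e^{-ic\pi/n}$.

## 3. The percolation time

Any function that strictly decreases along rows towards their seeds can serve as a height. If it is integer-valued, its range bounds the number of rounds. The function below is suggested by the sum of squares used in [5, Section 3]. One identity replaces the pairing of upward and downward steps used there.

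**Theorem 2.** *For all $n,d\ge1$, the set $A$ infects $[n]^d$ within $(d+1)n^2/4$ rounds.*

**Proof.** For a vertex $x$, let $t\in\{0,\dots,n-1\}$ be the residue of $x_1+\dots+x_d$ modulo $n$, and put

$$
q(x)=t(n-t)-\sum_{k=1}^d (x_k-1)(n-x_k).
$$

This is an integer between $-dn^2/4$ and $n^2/4$.

Suppose $x_j<n$, and let $y$ be obtained from $x$ by increasing $x_j$ by $1$. The first term of $q(y)$ is $(t+1)(n-t-1)$. This holds even when $t=n-1$, since both are then $0$. Therefore

$$
q(y)-q(x)=(n-2t-1)-(n-2x_j)=2(x_j-t)-1 .
$$

Consider the seed of the row through $x$ and $y$.

* If $x_j>t$, its $j$th coordinate is $x_j-t\le x_j$. Then $x$ is nearer to it than $y$ is, and $q(x)<q(y)$.
* If $x_j\le t$, its $j$th coordinate is $x_j-t+n\ge x_j+1$. Then $y$ is nearer to it than $x$ is, and $q(y)<q(x)$.

So each step along a row towards its seed decreases $q$ by at least $1$, and every non-seed has $d$ neighbours with smaller $q$. In particular, every vertex minimising $q$ is a seed. By induction on $q$, each vertex $x$ is infected by the end of round $q(x)-\min q$, which is at most $(d+1)n^2/4$. $\blacksquare$
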